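# Pure capillary solitary waves with constant vorticity: a proof by one contraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hsiao, Liang, To and Zhang proved that water of finite depth with constant vorticity carries small solitary waves when surface tension is the only restoring force. Their proof uses Hamiltonian spatial dynamics and a center-manifold reduction. We give a short, self-contained proof of the full theorem, including the uniform $O(\varepsilon^2)$ error in the KdV approximation. In conformal variables the problem is one scalar equation. After the long-wave scaling we solve it by a single application of the contraction principle, with no reduction and no splitting of frequencies.

## 1. Introduction

### The theorem

Consider a two-dimensional ideal fluid with unit density, depth $d>0$, constant vorticity $\omega$, surface tension $\sigma>0$ and no gravity. For a wave traveling with speed $c\ne0$, let $x$ be the traveling coordinate, $\Omega=\{-d<y<\eta(x)\}$ the fluid domain, $\mathbf u$ the velocity and $p$ the pressure. In terms of the relative velocity $\mathbf w=\mathbf u-(c,0)$, the free-boundary Euler equations are

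$$
\begin{aligned}
&(\mathbf w\cdot\nabla)\mathbf w=-\nabla p,\qquad \nabla\cdot\mathbf w=0,\qquad \partial_xw_2-\partial_yw_1=\omega &&\text{in }\Omega,\\
&\mathbf w\cdot\mathbf n=0 &&\text{on }\partial\Omega,\\
&p=-\sigma\,\eta''\,(1+\eta'^2)^{-3/2} &&\text{on }y=\eta(x).
\end{aligned}\tag{1}
$$

A solution with $\eta\not\equiv0$ is a *solitary wave* if $\eta\to0$ and $\mathbf u-(-\omega y,0)\to0$ as $|x|\to\infty$, uniformly in $y$. We call it $C^2$ if $\eta\in C^2(\mathbb R)$ and $\mathbf u,p\in C^2(\overline\Omega)$.

Let
$$Q(X)=-3\operatorname{sech}^2(X/2),$$
which solves the stationary KdV equation $Q''=Q+\frac12Q^2$.

**Theorem** ([HLTZ, Theorem 1.1]). *Suppose that*
$$b:=\frac{\sigma}{c^2d}-\frac13>0 .$$
*There are $\varepsilon_0,C>0$, depending only on $b$, with the following property. If $\omega d/c=1+\varepsilon$ and $0<\varepsilon<\varepsilon_0$, then (1) has a $C^2$ solitary wave with speed $c$. Its profile is even and satisfies*
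$$
\sup_{x\in\mathbb R}\left|\eta(x)-d\,\varepsilon\,Q\!\left(\sqrt{\frac{\varepsilon}{b}}\;\frac xd\right)\right|\le C\,d\,\varepsilon^2. \tag{2}
$$
*In particular, to leading order it is a wave of depression.*

### Previous work

Without vorticity there are no pure capillary solitary waves in finite depth [IPTT]. With gravity present, solitary waves with vorticity and surface tension were constructed by Groves and Wahlén, using spatial dynamics [GW1] and constrained minimization [GW2].

To my knowledge, the only previous proof of the theorem is that of Hsiao, Liang, To and Zhang [HLTZ]. They write (1) as an infinite-dimensional Hamiltonian system, remove a nonlinear boundary condition, and prove spectral and resolvent estimates. They then apply Mielke's center-manifold theorem and a parameter-dependent Darboux theorem. Finally they expand the reduced Hamiltonian to cubic order, show that a homoclinic orbit persists, and reconstruct the flow from it.

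For neighboring problems, the simplest proofs I know are those of Groves [G], for irrotational gravity–capillary waves, and of Rowan and Wan [RW], for constant vorticity in infinite depth. Both avoid center manifolds. They split the unknown into two frequency ranges, solve for one part in terms of the other, and then solve a reduced equation by a second perturbation argument. The proof in [G] also needs the analyticity of the Dirichlet–Neumann operator as a function of the surface. Neither result covers the theorem above.

### What is new

The contribution of this paper is the proof. It uses no spatial dynamics, and it also avoids the frequency splitting, the reduced equation and the variable-domain Dirichlet–Neumann operator.

The key observation is that, in the long-wave variable, the exact linear symbol is at least the KdV symbol $1+bk^2$ *at every frequency*. Its inverse therefore gains two derivatives uniformly in $\varepsilon$. The nonlinear remainder is explicit, carries a factor $\varepsilon$, and loses at most two derivatives. So the whole quasilinear problem is an $O(\varepsilon)$ Lipschitz perturbation of the KdV equation in one fixed Sobolev space.

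The background flow has a critical level, which is a central obstacle in [HLTZ]. It plays no role here, because we never divide by the velocity.

Two ideas are borrowed.

- The conformal formulation in §2 is the whole-line version of the periodic one due to Constantin and Varvaruca [CV] and, with surface tension, Martin [M]. Haziot and Wheeler [HW] use conformal variables for solitary gravity waves with constant vorticity.
- Comparing a rescaled Fourier multiplier with its KdV limit, and inverting the linearized KdV operator on even functions, follows Friesecke and Pego [FP] and Stefanov and Wright [SW]. They treat lattice and Whitham-type equations, whose nonlinearities lose no derivatives.

No result from these papers is used. We need only textbook facts, chiefly that $H^s(\mathbb R)$ is a Banach algebra for $s\ge1$, Rellich's theorem, the Fredholm alternative and the contraction principle.

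### Conventions

Divide lengths by $d$, velocities by $c$ and the pressure by $c^2$. For either sign of $c$, this preserves (1) and replaces $(\omega,\sigma)$ by $(\omega d/c,\ \sigma/(c^2d))$. So from now on
$$c=d=1,\qquad \omega=1+\varepsilon,\qquad \sigma=\tfrac13+b .$$
Constants $C$ depend only on $b$, and $\varepsilon\in(0,1]$ is small depending only on $b$.

We write $H^s_e$ for the real, even functions in $H^s(\mathbb R)$. The Fourier transform is normalized by $f(\alpha)=\int\hat f(k)e^{ik\alpha}\,dk$. For $f\in H^s_e$, the function $\hat f$ is real and even.

Let $K$ be the Fourier multiplier with symbol $k\coth k$. For all real $t$,
$$
1\le t\coth t\le1+|t|,\qquad 0\le 1+\frac{t^2}3-t\coth t\le\frac{t^4}{45}. \tag{3}
$$
Indeed, $t\coth t-|t|=2|t|/(e^{2|t|}-1)\le1$. The other three bounds follow from the partial fraction expansion
$$
t\coth t-1=\sum_{n\ge1}\frac{2t^2}{n^2\pi^2+t^2}=\frac{t^2}{3}-\sum_{n\ge1}\frac{2t^4}{n^2\pi^2(n^2\pi^2+t^2)} .
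$$

## 2. One equation for the surface

**Lemma 1.** *Let $v\in H^4_e$ satisfy $\int(1+|k|)\,|\hat v|\,dk\le\frac12$. Put*
$$a=1+Kv,\qquad B=1+\omega\left(v+vKv-\tfrac12K(v^2)\right),$$
*and suppose that $v\ne0$ and*
$$
B^2-a^2-v'^2=2\sigma\,\frac{av''-a'v'}{(a^2+v'^2)^{1/2}} . \tag{4}
$$
*Then $\xi(\alpha)=\int_0^\alpha a$ is an odd diffeomorphism of $\mathbb R$, and $\eta=v\circ\xi^{-1}$ is the profile of a $C^2$ solitary wave.*

*Proof.* **Holomorphic extension.** Let $S=\{\zeta=\alpha+i\beta:\ 0\le\beta\le1\}$. For $f\in H^4_e$ define
$$W_f(\zeta)=\int_{\mathbb R}\frac{\sin k\zeta}{\sinh k}\,\hat f(k)\,dk,\qquad \zeta\in S .$$
On $S$ we have $|\sin k\zeta|,|\cos k\zeta|\le\cosh k$. By (3), the $j$-th $\zeta$-derivative of the kernel is therefore bounded by $(1+|k|)^j$ for $j=1,2,3$. Also $(1+|k|)^3\hat f\in L^1$ by the Cauchy–Schwarz inequality. Hence $W_f$ is $C^3$ on $S$ and holomorphic inside, and
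$$|W_f'|\le\int(1+|k|)\,|\hat f|\,dk .$$
Moreover $W_f'\to0$ as $|\alpha|\to\infty$. This holds for each $\beta$ by the Riemann–Lebesgue lemma, and uniformly in $\beta$ because $W_f''$ is bounded.

Since $\operatorname{Im}\sin k\zeta=\cos k\alpha\,\sinh k\beta$, we have
$$
\begin{aligned}
&\operatorname{Im}W_f=0 &&\text{on }\beta=0,\\
&\operatorname{Im}W_f=f,\qquad \partial_\alpha\operatorname{Re}W_f=\partial_\beta\operatorname{Im}W_f=Kf &&\text{on }\beta=1.
\end{aligned}\tag{5}
$$

**The domain.** Set $z=x+iy=\zeta-i+W_v(\zeta)$. Then $|z'-1|\le\frac12$, so $x_\alpha\ge\frac12$ on $S$. By (5) and $\operatorname{Re}W_v(i)=0$, we have $y=-1$ on $\beta=0$ and $z(\alpha+i)=\xi(\alpha)+iv(\alpha)$. In particular $\xi$ is a $C^3$ diffeomorphism, and it is odd because $a$ is even. Thus $\eta$ is $C^3$, is even, and tends to $0$ at infinity.

Fix $x_0\in\mathbb R$. Since $x_\alpha\ge\frac12$, the set $\{x=x_0\}\subset S$ is an arc $\alpha=\alpha(\beta)$, $0\le\beta\le1$. Along this arc the Cauchy–Riemann equations give $dy/d\beta=|z'|^2/x_\alpha>0$, so $y$ increases from $-1$ to $\eta(x_0)$. Therefore $z$ maps $S$ bijectively onto $\overline\Omega$. As $z'\neq0$, it is a $C^3$ diffeomorphism.

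**The flow.** Let $g=v+\frac\omega2v^2\in H^4_e$ and $\psi=(\operatorname{Im}W_g)\circ z^{-1}$. Then $\psi$ is harmonic in $\Omega$ and belongs to $C^3(\overline\Omega)$. Define
$$
\Psi=\psi-y-\tfrac\omega2y^2,\qquad \mathbf w=(\Psi_y,-\Psi_x),\qquad p=\tfrac12\left(1-|\nabla\Psi|^2\right)-\omega\Psi .
$$
Both $\mathbf w$ and $p$ belong to $C^2(\overline\Omega)$. The field $\mathbf w$ is divergence free, and its curl is $-\Delta\Psi=\omega$. Consequently
$$(\mathbf w\cdot\nabla)\mathbf w=\tfrac12\nabla|\mathbf w|^2+\omega\,(-w_2,w_1)=-\nabla p .$$
By (5), $\Psi$ is constant on the bed and zero on the surface, so $\mathbf w\cdot\mathbf n=0$ on both. The vector $\mathbf u-(-\omega y,0)=(\psi_y,-\psi_x)$ has length $|W_g'|/|z'|$, which tends to $0$ as $|x|\to\infty$, uniformly in $y$.

It remains to check the pressure on the surface. On $\beta=1$ we have $\partial_\alpha(\Psi\circ z)=0$ and, by (5),
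$$\partial_\beta(\Psi\circ z)=Kg-(1+\omega v)\,a=-B .$$
There $|z'|^2=a^2+v'^2$, so $|\nabla\Psi|^2=B^2/(a^2+v'^2)$. Now (4) gives
$$
p=\frac{a^2+v'^2-B^2}{2(a^2+v'^2)}=-\sigma\,\frac{av''-a'v'}{(a^2+v'^2)^{3/2}}=-\sigma\,\frac{\eta''}{(1+\eta'^2)^{3/2}} .
$$
The last equality is the curvature formula for the curve $\alpha\mapsto(\xi(\alpha),v(\alpha))$. ∎

## 3. The long-wave scaling

We look for a solution of (4) of the form
$$v(\alpha)=\varepsilon V(X),\qquad X=\sqrt\varepsilon\,\alpha .$$
Let $L_0=1-b\,\partial_X^2$ and $q(X)=Q(X/\sqrt b)$. Then $bq''=q+\frac12q^2$, that is,
$$q+\tfrac12L_0^{-1}(q^2)=0. \tag{6}$$
Let $D$ be the closed unit ball centered at $q$ in $H^4_e$.

**Lemma 2.** *For small $\varepsilon$ and $V\in D$, equation (4) is equivalent to*
$$V+\tfrac12L_0^{-1}(V^2)=E_\varepsilon(V), \tag{7}$$
*where the map $E_\varepsilon:D\to H^4_e$ is bounded by $C\varepsilon$ and has Lipschitz constant at most $C\varepsilon$.*

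*Proof.* **The exact equation.** In the variable $X$, the operator $K$ becomes the multiplier $K_\varepsilon$ with symbol $\sqrt\varepsilon k\coth(\sqrt\varepsilon k)$. Write
$$K_\varepsilon=1+\varepsilon T_\varepsilon .$$
By (3), the symbol of $K_\varepsilon$ lies in $[1,1+|k|]$ and that of $T_\varepsilon$ lies in $[0,k^2/3]$. So $K_\varepsilon:H^4\to H^3$ and $T_\varepsilon:H^4\to H^2$ are bounded uniformly in $\varepsilon$.

Since $\omega=1+\varepsilon$, we have $a=1+\varepsilon K_\varepsilon V$ and $B=a+\varepsilon^2N$, where
$$N=V-T_\varepsilon V+(1+\varepsilon)\left(VK_\varepsilon V-\tfrac12K_\varepsilon(V^2)\right).$$
Dividing (4) by $2\varepsilon^2$, with primes now denoting $\partial_X$, we obtain
$$
aN+\frac{\varepsilon^2}2N^2-\frac\varepsilon2V'^2-\sigma\,\frac{aV''-\varepsilon V'(K_\varepsilon V)'}{(a^2+\varepsilon^3V'^2)^{1/2}}=0. \tag{8}
$$

**The remainder.** For $j=0,1$, write $\mathcal O(\varepsilon^j)$ for any map $D\to H^2$ whose supremum norm and Lipschitz constant are both at most $C\varepsilon^j$. By the operator bounds above, and because $H^4$ is an algebra, each of
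$$V,\quad V',\quad V'',\quad K_\varepsilon V,\quad (K_\varepsilon V)',\quad T_\varepsilon V,\quad T_\varepsilon(V^2)$$
is $\mathcal O(1)$. So are their sums and products, because $H^2$ is an algebra. Using
$$VK_\varepsilon V-\tfrac12K_\varepsilon(V^2)=\tfrac12V^2+\varepsilon\left(VT_\varepsilon V-\tfrac12T_\varepsilon(V^2)\right),$$
we find
$$
a=1+\mathcal O(\varepsilon),\qquad N=V-T_\varepsilon V+\tfrac12V^2+\mathcal O(\varepsilon),\qquad (a^2+\varepsilon^3V'^2)^{-1/2}=1+\mathcal O(\varepsilon).
$$
The last formula holds because $f\mapsto(1+f)^{-1/2}-1$ is a convergent power series near $0$ in $H^2$, and hence is Lipschitz there.

Substituting these formulas, we see that (8) reads
$$
L_\varepsilon V+\tfrac12V^2+R_\varepsilon(V)=0,\qquad L_\varepsilon=1-T_\varepsilon-\sigma\partial_X^2,\qquad R_\varepsilon=\mathcal O(\varepsilon). \tag{9}
$$
The function $R_\varepsilon(V)$ is even, since the odd factors $V'$ and $(K_\varepsilon V)'$ occur in (8) only in pairs.

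**The linear part.** Let $\ell_\varepsilon$ and $\ell_0=1+bk^2$ be the symbols of $L_\varepsilon$ and $L_0$. With $t=\sqrt\varepsilon k$, (3) gives
$$\ell_\varepsilon-\ell_0=\frac{1+t^2/3-t\coth t}{\varepsilon}\in\left[0,\ \frac{\varepsilon k^4}{45}\right].$$
Hence, for every $k\in\mathbb R$,
$$
0<\frac1{\ell_\varepsilon}\le\frac1{1+bk^2},\qquad 0\le\frac1{\ell_0}-\frac1{\ell_\varepsilon}\le\frac{\varepsilon k^4}{45(1+bk^2)^2}\le\frac{\varepsilon}{45b^2}.
$$
It follows that
$$\|L_\varepsilon^{-1}\|_{H^2\to H^4}\le C,\qquad \|L_0^{-1}-L_\varepsilon^{-1}\|_{H^4\to H^4}\le C\varepsilon. \tag{10}$$
These operators preserve real even functions, as their symbols are real and even. Applying $L_\varepsilon^{-1}$ shows that (9) is equivalent to (7), with
$$E_\varepsilon(V)=\tfrac12\left(L_0^{-1}-L_\varepsilon^{-1}\right)(V^2)-L_\varepsilon^{-1}R_\varepsilon(V).$$
Both bounds on $E_\varepsilon$ follow from (10) and $R_\varepsilon=\mathcal O(\varepsilon)$. ∎

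## 4. Proof of the theorem

Put $V=q+h$. By (6), equation (7) becomes
$$Ah=E_\varepsilon(q+h)-\tfrac12L_0^{-1}(h^2),\qquad\text{where } Ah=h+L_0^{-1}(qh). \tag{11}$$

**Step 1: $A$ is invertible on $H^4_e$.** The function $q$ and its derivatives decay at infinity. By Rellich's theorem, multiplication by $q$ is therefore compact from $H^4$ to $H^2$. So $A$ is the identity plus a compact operator, and by the Fredholm alternative it suffices to show that $A$ is injective.

If $h\in H^4_e$ and $Ah=0$, then $bh''=(1+q)h$. The function $q'$ solves the same equation. Hence the Wronskian $hq''-h'q'$ is constant, and it is zero because it vanishes at infinity. Since $h$ is even, $h'(0)=0$. Since $q''(0)=3/(2b)\ne0$, the Wronskian at $0$ gives $h(0)=0$. By uniqueness for linear ODEs, $h=0$.

**Step 2: the contraction.** Equation (11) says that $h$ is a fixed point of
$$\Phi(h)=A^{-1}\left(E_\varepsilon(q+h)-\tfrac12L_0^{-1}(h^2)\right).$$
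By Lemma 2 there is a constant $M$, depending only on $b$, such that on every ball $\{h\in H^4_e:\|h\|_{H^4}\le r\}$ with $r\le1$,
$$\|\Phi(h)\|_{H^4}\le M(\varepsilon+r^2),\qquad \operatorname{Lip}\Phi\le M(\varepsilon+r).$$
Take $r=2M\varepsilon$. For small $\varepsilon$ we have $r^2\le\varepsilon$ and $M(\varepsilon+r)<1$, so $\Phi$ is a contraction of this ball into itself. Its fixed point gives a solution $V\in D$ of (7) with
$$\|V-q\|_{H^4}\le2M\varepsilon. \tag{12}$$

**Step 3: the wave and its profile.** By Lemma 2, $v(\alpha)=\varepsilon V(\sqrt\varepsilon\,\alpha)$ solves (4). By (12), $v(0)=-3\varepsilon+O(\varepsilon^2)$ is nonzero, and
$$\int(1+|k|)\,|\hat v|\,dk=\varepsilon\int(1+\sqrt\varepsilon\,|k|)\,|\hat V|\,dk\le C\varepsilon .$$
So for small $\varepsilon$, Lemma 1 yields a $C^2$ solitary wave with the even profile $\eta=v\circ\xi^{-1}$.

The same bound gives $|\xi'-1|=|Kv|\le C\varepsilon$. Fix $x=\xi(\alpha)$ and let $X=\sqrt\varepsilon\,\alpha$. Since $\xi(0)=0$, we can write $x=\lambda\alpha$ with $|\lambda-1|\le C\varepsilon$. Then
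$$
|q(\lambda X)-q(X)|=\left|\int_1^\lambda sX\,q'(sX)\,\frac{ds}s\right|\le|\log\lambda|\,\sup_{Y\in\mathbb R}|Yq'(Y)|\le C\varepsilon .
$$
Together with (12) and the embedding $H^4\subset L^\infty$, this gives
$$
\left|\eta(x)-\varepsilon q(\sqrt\varepsilon\,x)\right|\le\varepsilon\,|V(X)-q(X)|+\varepsilon\,|q(X)-q(\lambda X)|\le C\varepsilon^2,
$$
uniformly in $x$. This is (2) for $c=d=1$. Undoing the normalization proves the theorem. ∎
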